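# Culler–Shalen seminorms of fillings of the Borromean rings exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the total Culler–Shalen seminorm of every manifold obtained from the Borromean rings exterior by filling two boundary tori along non-zero rational slopes. This family includes the fillings $W_{p/q}$ of the Whitehead link exterior, where the seminorm was known for $p$ odd and $p/q\ne3$. For these manifolds we treat all slopes and, in the hyperbolic case, each curve of the character variety separately. We also find the degree of the trace field of every hyperbolic $W_{p/q}$.

## 1. Introduction

Let $B$ be the exterior of the Borromean rings, with meridians $\mu_i$ and longitudes $\lambda_i$ ($i=1,2,3$). Given $r_i=p_i/q_i$ in lowest terms with $q_i>0$, let $N=B(r_1,r_2)$ be the result of filling the first two boundary tori along $\mu_i^{p_i}\lambda_i^{q_i}$. We write classes on the remaining torus as $\gamma=\mu_3^m\lambda_3^n$. The manifolds $B(p/q,1)$ are the fillings $W_{p/q}$ of the right-handed Whitehead link exterior. Taking $p_2=\pm1$ gives the fillings of twisted Whitehead links, and taking also $p_1=\pm1$ gives the genus one two-bridge knots.

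The total Culler–Shalen seminorm is known for two-bridge knots [O, BC], and in particular for twist knots [BMZ]. Indurskis [I] computed it for $W_{p/q}$ with $p$ odd and $p/q\neq3$. His proof counts characters of Seifert fillings, and a lifting obstruction left the case of even $p$ open. We remove both restrictions and let the second slope vary as well.

Let $o_i\in\{0,1\}$ be the parity of $p_i$, let $\epsilon_i$ be its sign, and put $e_i=\min(|p_i|,2q_i)$. Choose $\{i,j\}=\{1,2\}$ with $|r_i|\ge|r_j|$ and set
$$\nu=\min(|p_i|e_j,\,2q_je_i),\qquad \alpha=|p_1|e_2+|p_2|e_1-\nu,\qquad \beta=2q_1e_2+2q_2e_1-\nu .$$

**Theorem 1.** *For all non-zero $r_1,r_2\in\mathbb Q$, the total Culler–Shalen seminorm of $B(r_1,r_2)$ is*
$$\|\gamma\|=a_0|m|+a_\infty|n|+a_1|p_1m-4q_1n|+a_2|p_2m-4q_2n|+a_3|\alpha m-2\epsilon_1\beta n|,$$
*where*
$$\begin{aligned}
a_0&=4(q_1-1)(q_2-1)+2|p_1|(q_2-1)+2|p_2|(q_1-1),\\
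a_\infty&=4(|p_1|-1)(|p_2|-1)+4(1-o_1)(1-o_2),\\
a_1&=|p_2-2\epsilon_1q_2|-o_2,\qquad a_2=|p_1-2\epsilon_2q_1|-o_1,\\
a_3&=\begin{cases}0&\text{if } r_1r_2<0,\\ 2&\text{if } 0<r_1r_2\ne4,\\ 2-2\gcd(2,p_1,p_2)/\gcd(e_1,e_2)&\text{if } r_1r_2=4.\end{cases}
\end{aligned}$$

For the Whitehead link this gives the following, where $o\in\{0,1\}$ is the parity of $p$. The case of odd $p$ with $p/q\ne3$ is the main theorem of [I].

**Theorem 2.** *For every $p/q\in\mathbb Q$, the total seminorm of $W_{p/q}$ is*
$$\|\gamma\|=(|p-2q|-o)\,|m-4n|+(2q-2)\,|m|+2\,|Am-Cn|,$$
*and its least non-zero value on integral classes is $\|\mu_3\|$, with the following parameters.*

| $p/q\in$ | $A$ | $C$ | $\Vert\mu_3\Vert$ |
|---|---|---|---|
| $(-\infty,0)$ | $p$ | $4q$ | $-3p+4q-2-o$ |
| $(0,2]$ | $p$ | $2p+4q$ | $p+4q-2-o$ |
| $[2,4)$ | $2q$ | $12q-2p$ | $p+4q-2-o$ |
| $(4,\infty)$ | $p-2q$ | $4q$ | $3p-4q-2-o$ |
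| $\{0,4\}$ | $0$ | $0$ | $2$ |

The manifold $W_{p/q}$ is hyperbolic exactly when $p/q\notin\{0,1,2,3,4\}$ (see [NR, MP]). In that case we can say how the total is distributed over the curves. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

**Theorem 3.** *Let $W_{p/q}$ be hyperbolic. Its canonical curve is a double cover of a rational curve and has genus*
$$\Big\lfloor\tfrac12\big(\max(|p-3q|,q)+q-3\big)\Big\rfloor-[4\mid p].$$
*If $4\nmid p$, it is the only non-trivial curve. If $4\mid p$, there is exactly one more, a line with seminorm $2|m-4n|$. Hence the Culler–Shalen norm of the canonical curve is $\|\gamma\|-2[4\mid p]\,|m-4n|$.*

The curves and their genera were found for $q=1$ by Baker and Petersen [BP], and for $p=\pm1$ by Macasieb, Petersen and van Luijk [MPL].

The proof also yields arithmetic information. In [I], the irreducible representations that are parabolic on the boundary (p-reps) are described by the roots of
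$$\operatorname{res}_{p,q}(s)=s^{p-2q}+s^{2q-p}+(-1)^{q+1}\,2T_q\big(\tfrac12(4-s^2-s^{-2})\big),$$
where $T_q$ is the Chebyshev polynomial of the first kind. The roots other than $\pm1$ are shown there to be simple for odd $p$, and experiments suggested the same for even $p$.

**Theorem 4.** *Put $H=\max(|p-2q|,2q)$.*

1. *For every $p/q$, all roots $s\notin\{0,\pm1\}$ of $\operatorname{res}_{p,q}$ are simple.*
2. *Let $W_{p/q}$ be hyperbolic. If $p$ is odd, its trace field equals its invariant trace field and has degree $H-1$. If $p$ is even, these fields have degrees $H$ and $H/2$ respectively.*

Generators for these fields go back to Neumann and Reid [NR]. The trace field degree was known for $p=\pm1$ [HS] and for $q=1$ [BP]. Filaseta and Garoufalidis [FG] obtained it, in our conventions, for odd $p<0$ and $q$ beyond a bound doubly exponential in $|p|$. They raised the possibility that no bound is needed, and Remark 6.2 confirms this.

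Our main tool is one equation between the eigenvalues at different cusps of $B$. It is an algebraic form of the tangent rule for cone-manifolds of Mednykh and his coauthors [Me, DMM]. The character variety of $B$ itself is studied in [CY]. For the Whitehead link, the parametrization by eigenvalues at one cusp is implicit in Tillmann's equations [T] and is also studied by Wan and Katerba [WK]. We derive the identities we need directly.

The paper is arranged as follows.

- **Section 2** fixes notation.
- **Section 3** sorts the irreducible characters of $N$ into five types and reduces the seminorm to a degree on an explicit plane curve.
- **Section 4** computes that degree and proves Theorem 1.
- **Section 5** proves Theorems 2 and 3.
- **Section 6** proves Theorem 4, using the Ljunggren–Mills theorem on quadrinomials.

## 2. Preliminaries and outline

Let $X(N)$ be the $\mathrm{SL}_2(\mathbb C)$ character variety. A *non-trivial curve* is a one-dimensional irreducible component containing an irreducible character. Put $f_\gamma(\chi)=\chi(\gamma)^2-4$. The seminorm of $\gamma$ on a curve is the degree of $f_\gamma$, taken to be $0$ if $f_\gamma$ is constant [CGLS, BZ]. The total seminorm $\|\gamma\|$ is the sum over all non-trivial curves. On a finite union of curves, *degree* means the sum of the degrees on the components.

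We denote a group element and its image under a representation by the same letter, and *central* means equal to $\pm I$. With $[U,V]=UVU^{-1}V^{-1}$, a pair of matrices with trace triple $(\operatorname{tr}U,\operatorname{tr}V,\operatorname{tr}UV)=(x,y,z)$ satisfies
$$\operatorname{tr}[U,V]=x^2+y^2+z^2-xyz-2. \tag{2.1}$$
Every triple occurs, and the pair is irreducible exactly when (2.1) differs from $2$. Two irreducible pairs with the same triple are conjugate by a matrix that is unique up to sign. By Cayley–Hamilton, a matrix $g$ is determined by $\operatorname{tr}g$ and any non-central power $g^k$.

### 2.1. The fundamental group

The Wirtinger presentation of $\pi_1(B)$ has generators $\mu_1,\mu_2,\mu_3$ and relations $[\mu_i,\lambda_i]=1$, where
$$\lambda_i=[\mu_{i+1},\mu_{i+2}^{-1}]\qquad(\text{indices mod }3).$$
The third relation follows from the other two. Let $g_1,g_2$ be the cores of the filling tori, so that $\mu_i=g_i^{q_i}$ and $\lambda_i=g_i^{-p_i}$. Then $\pi_1(N)$ is generated by $g_1,g_2,\mu_3$, with defining relations
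$$\mu_3^{-1}\mu_2^{-1}\mu_3=\mu_2^{-1}\lambda_1,\qquad \mu_3^{-1}(\lambda_2\mu_1^{-1})\mu_3=\mu_1^{-1}. \tag{2.2}$$
It is also generated by $\mu_1,\mu_2,\mu_3$. We write $x_i=\operatorname{tr}\mu_i$, $\ell_i=\operatorname{tr}\lambda_i$ and $\xi_i=\operatorname{tr}g_i$.

If $r_2=1$, then $\mu_2=\lambda_2^{-1}=\mu_1^{-1}\mu_3\mu_1\mu_3^{-1}$. Substituting this in $\lambda_1$ and $\lambda_3$ gives the longitudes used in [I], whose generators $\mu_0,\mu_1$ are our $\mu_1,\mu_3$. So our slope conventions agree with those of [I].

### 2.2. Functions of an eigenvalue

Fix a slope $p/q\neq0$ with sign $\epsilon$ and parity $o$. For an eigenvalue $w$ of the core, put
$$s=w^q,\quad M=s^2,\quad t=w^{-p},\quad x=s+s^{-1},\quad \ell=t+t^{-1},$$
$$c=\frac{st+s^{-1}}{t+1},\qquad \kappa=\frac{x^2-4}{\ell+2}=\frac{t(M-1)^2}{M(t+1)^2},\qquad \Phi=\frac{(M-1)(t-1)}{(M+1)(t+1)}.$$
The functions $x,\ell,c,\kappa,\Phi$ are invariant under $w\mapsto w^{-1}$, so they are rational functions of $\xi=w+w^{-1}$. Direct calculation gives
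$$2c=x(1+\Phi),\qquad c^2-xc+1=-\kappa, \tag{2.3}$$
$$\Phi+1=\frac{2(Mt+1)}{(M+1)(t+1)},\qquad \Phi-1=\frac{-2(M+t)}{(M+1)(t+1)}. \tag{2.4}$$
Since $\Phi(1)=0$ and $\Phi(0)=\Phi(\infty)=-\epsilon$, the function $\Phi$ is not constant. A subscript $i\in\{1,2\}$ indicates that the slope is $r_i$.

**Lemma 2.1.** *The number of $w\in\mathbb C^*$ with $(M,t)$ equal to $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$ is, respectively,*
$$2-o,\qquad o,\qquad 2[4\mid p],\qquad 2[p\equiv2\bmod 4].$$
*In the first two cases $w^2=1$, and in the last two $w^2=-1$.*

*Proof.* Such a $w$ satisfies $w^{4q}=w^{2p}=1$. Hence $w^2=1$ if $p$ is odd, and $w^4=1$ if $p$ is even. Evaluate $M$ and $t$ at these points. ∎

The plan is to use $(w_1,w_2)$ as coordinates. Apart from some elementary families, the characters that matter lie over the curve $\Phi_1(w_1)=\Phi_2(w_2)$, where the poles of $f_\gamma$ can be counted by hand.

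## 3. The irreducible characters of $N$

In this section and the next, $r_1r_2\neq0$. Call an irreducible component of $X(N)$ *active* if it contains an irreducible character and $(x_3,\ell_3)$ is not constant on it. On a component where $x_3$ and $\ell_3$ are constant, every $f_\gamma$ is constant. So only active components contribute to $\|\gamma\|$. Let
$$D=\{(w_1,w_2)\in\mathbb P^1\times\mathbb P^1:\ \Phi_1(w_1)=\Phi_2(w_2)\},$$
and put $h_i=(|p_i|-2+o_i)/2$ and $\delta=[p_1\equiv p_2\equiv2\bmod4]$. This section establishes the following.

**Proposition 3.1.** *Every active component is a curve. The function $f_\gamma$ induces a rational function on $D$, and*
$$\begin{aligned}\|\gamma\|={}&\tfrac12\deg(f_\gamma|_D)+\big(4h_1(q_2-1)+4h_2(q_1-1)\big)|m|+8(h_1h_2+\delta)|n|\\&+2[4\mid p_2]\,|p_1m-4q_1n|+2[4\mid p_1]\,|p_2m-4q_2n|.\end{aligned}$$

### 3.1. Two trace identities

**Lemma 3.2.** *Let $i\in\{1,2\}$, and consider an irreducible representation in which $\mu_i$ and $\lambda_i$ are non-central. Then $c_i$ and $\kappa_i$ are finite at $\xi_i$, with $\kappa_i\ne0$ and $(x_i,c_i)\ne(0,0)$. For $\{i,j,k\}=\{1,2,3\}$,*
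$$\operatorname{tr}\mu_i\mu_j=c_ix_j,\qquad \ell_k=x_i^2-2-\kappa_ix_j^2. \tag{3.1}$$
*If $g_i$ is parabolic, then $w_i=-1$ and $p_i$ is odd.*

*Proof.* For both $j\ne i$, the formula for $\lambda_i$ shows that $\mu_j^{-1}\lambda_i$ is conjugate to $\mu_j^{-1}$. Thus
$$\operatorname{tr}\mu_j^{-1}\lambda_i=x_j. \tag{3.2}$$
We drop the subscript $i$ from the scalars.

Suppose $g_i=\operatorname{diag}(w,w^{-1})$, so that $s,t\neq\pm1$ and $\kappa\ne0,\infty$. If $\mu_j$ has diagonal entries $(y,z)$, then (3.2) reads $tz+y/t=y+z$, that is, $y=tz$. Hence $x_j=(t+1)z$ and $\operatorname{tr}\mu_i\mu_j=(st+s^{-1})z=cx_j$. If $x=c=0$, then $M=Mt=-1$ and so $t=1$, which is excluded.

Otherwise $g_i=w(I+J)$ with $w=\pm1$ and $J\ne0$ nilpotent. Then $\mu_i=s(I+qJ)$ and $\lambda_i=t(I-pJ)$, and (3.2) reads $t(x_j+p\operatorname{tr}J\mu_j)=x_j$. If $t=1$, all three meridians preserve $\ker J$, contrary to irreducibility. So $t=-1$, which means $w=-1$ and $p$ is odd. We get $\operatorname{tr}\mu_i\mu_j=s(1-2q/p)x_j$. The values of $c$ and $\kappa$ at $w=-1$ are $s(1-2q/p)$ and $-4q^2/p^2$, and $x=\pm2$.

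In both cases the second identity follows from the first, from $\ell_k=\operatorname{tr}[\mu_i,\mu_j]$, and from (2.1) and (2.3). ∎

### 3.2. The elementary families

We sort the irreducible representations by which of the $\mu_i$, and which of $\lambda_1,\lambda_2$, are central. At most one meridian can be central. Note that $h_i$ is the number of traces of non-central matrices $g$ with $g^{p_i}=I$.

**Type I: $\mu_3$ is central.** The relations (2.2) become $g_1^{p_1}=g_2^{p_2}=I$. Choosing $\xi_1$, $\xi_2$ and the sign of $\mu_3$ gives $2h_1h_2$ lines, each with coordinate $\operatorname{tr}\mu_1\mu_2$. By (2.1), $\ell_3$ is quadratic in this coordinate, so $f_\gamma$ has degree $4|n|$ on each line. The total degree is $8h_1h_2|n|$.

**Type II: $\mu_j$ is central and $\lambda_j\ne-I$, for some $j\in\{1,2\}$.** Take $j=2$. Then $\lambda_1=\lambda_3=I$. The pair $(\mu_1,\mu_3)$ is irreducible, so $\lambda_2\ne I$. Hence $g_1$ and $g_2$ are non-central, with $g_1^{p_1}=I$ and $g_2^{q_2}=\pm I$. This leaves $h_1(q_2-1)$ choices of $(\xi_1,\xi_2)$, and for each of them $x_1,\ell_2\neq\pm2$.

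Conversely, any pair $(\mu_1,\mu_3)$ with these values of $x_1$ and $\operatorname{tr}[\mu_3,\mu_1^{-1}]$ extends uniquely to a representation with the chosen $\xi_1,\xi_2$. So the characters form the conic
$$x_1^2+x_3^2+z^2-x_1x_3z-2=\ell_2$$
in the coordinates $x_3$ and $z=\operatorname{tr}\mu_1\mu_3$. A general value of $x_3$ is taken twice on it, so $f_\gamma$ has degree $4|m|$. The total degree is $4h_1(q_2-1)|m|$, and the case $j=1$ gives $4h_2(q_1-1)|m|$.

**Type III: no meridian is central and $\lambda_j=I$, for some $j\in\{1,2\}$.** Take $j=1$. Then $\mu_2$ and $\mu_3$ commute, so $g_2$, $\lambda_2$ and $\mu_1^{-1}\mu_3^{-1}\mu_1=\mu_3^{-1}\lambda_2$ all commute with $\mu_3$. Hence $\mu_1$ permutes the eigenlines of $\mu_3$. By irreducibility there are two eigenlines and $\mu_1$ exchanges them. After conjugation,
$$\mu_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g_2=\operatorname{diag}(w,w^{-1}),\qquad \mu_3=\operatorname{diag}(u,u^{-1}),$$
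and then $\lambda_2=\mu_3^2$ and $\lambda_3=\mu_2^2$. Since $g_1^{p_1}=I$ and $g_1^{q_1}$ has order $4$, the element $g_1$ has order $4$. Thus $4\mid p_1$ and $g_1=\mu_1^{q_1}$.

The only remaining relation is $u^2=w^{-p_2}$. The characters are therefore parametrized by this double cover of the $w$-line, modulo $(w,u)\sim(w^{-1},u^{-1})$. Here $f_\gamma=w^k+w^{-k}-2$ with $k=4q_2n-p_2m$, so the total degree is $2[4\mid p_1]\,|p_2m-4q_2n|$. The case $j=2$ is the same with the indices exchanged.

**Type IV: $\lambda_1=\lambda_2=-I$.** Now $\mu_3$ anticommutes with $\mu_1$ and $\mu_2$. We may take $\mu_3=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$ and $\mu_1,\mu_2$ antidiagonal. The order of $g_i$ divides $\gcd(2p_i,4q_i)$, so it is $4$. Thus $g_i=\mu_i^{q_i}$, and the relations hold exactly when $\delta=1$.

Write $\mu_1\mu_2=\operatorname{diag}(\eta,\eta^{-1})$. The number $\eta\in\mathbb C^*$ determines the character, and it can be recovered from the traces of $\mu_1\mu_2$ and $\mu_1\mu_2\mu_3$. Since $\lambda_3=(\mu_1\mu_2)^2$, we have $f_\gamma=\pm(\eta^{4n}+\eta^{-4n})-2$. The total degree is $8\delta|n|$.

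**Type V: $\mu_1,\mu_2,\lambda_1,\lambda_2$ are all non-central.** This is treated in §3.3.

**Residual representations.** Up to exchanging the indices $1$ and $2$, two cases are left.

- The meridian $\mu_2$ is central and $\lambda_2=-I$. Then $x_3=0$ and $\lambda_1=\lambda_3=I$.
- We have $\lambda_1=-I$, while $\mu_2$ and $\lambda_2$ are non-central. Then $x_2=x_3=0$, and $\ell_3$ is given by (3.1) with $i=2$.

In both cases $g_1$ and $g_2$ have bounded finite order. So $(\xi_1,\xi_2,x_3,\ell_3)$ takes only finitely many values on residual representations.

### 3.3. The main family

Put $E_1=\ell_1+2-x_2^2$ and $E_2=\ell_2+2-x_1^2$. For a representation of type V, Lemma 3.2 gives $c_1x_2=c_2x_1$ and
$$\ell_3-2=\kappa_1E_1=\kappa_2E_2,\qquad x_3^2=-E_2/\kappa_1=-E_1/\kappa_2. \tag{3.3}$$
When $x_1x_2\ne0$, the equation $c_1x_2=c_2x_1$ is equivalent by (2.3) to $\Phi_1=\Phi_2$. This is the tangent rule.

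The identity $\kappa_1E_1=\kappa_2E_2$ holds on all of $D$, because both sides equal $x_1^2+x_2^2+z^2-x_1x_2z-4$ with $z=c_1x_2=c_2x_1$. So (3.3) defines $\ell_3$ and $x_3^2$ as rational functions on $D$.

**Lemma 3.3.** *Let $(w_1,w_2)$ be a general point of a component of $D$ on which $E_1\not\equiv0$. Exactly two characters of type V have $\xi_i=w_i+w_i^{-1}$ for $i=1,2$. They differ by the sign of $\mu_3$.*

*Proof.* Neither $w_i$ is constant on the component, so we may assume $s_i,t_i\ne\pm1$. The pair $(\mu_1,\mu_2)$ must have trace triple $(x_1,x_2,z)$. Such a pair is irreducible because $\ell_3\neq2$, so it exists and is unique up to conjugacy. It determines $g_1$ and $g_2$, and it remains to solve (2.2) for $\mu_3$.

In an eigenbasis of $g_1$, the equations $\operatorname{tr}\mu_2=x_2$ and $\operatorname{tr}\mu_1\mu_2=c_1x_2$ force the diagonal of $\mu_2$ to be $(t_1,1)\,x_2/(t_1+1)$. Therefore
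$$\operatorname{tr}\mu_2^{-1}\lambda_1=x_2,\qquad \operatorname{tr}\mu_2^{-1}\lambda_1\mu_1^{-1}=\operatorname{tr}\mu_2^{-1}\mu_1 .$$
The same holds with the indices exchanged. Since $\mu_2$ commutes with $\lambda_2$, it follows that the pairs $(\mu_2^{-1},\lambda_2\mu_1^{-1})$ and $(\mu_2^{-1}\lambda_1,\mu_1^{-1})$ both have the trace triple of the irreducible pair $(\mu_2,\mu_1^{-1})$. So (2.2) has exactly two solutions $\pm\mu_3$.

The two representations are not conjugate, since a matrix commuting with $g_1$ and $g_2$ is central. ∎

*Proof of Proposition 3.1.* Let $Y$ be an active component. The types are constructible sets and the residual characters are not dense in $Y$, so one of the types I–V is dense in $Y$. If it is one of I–IV, then $Y$ is one of the curves of §3.2.

Suppose it is type V. By (3.3), $\xi_1$ and $\xi_2$ are not both constant on $Y$. If only $\xi_1$ were constant, the equation $2c_1=x_1(1+\Phi_2)$ would force $x_1=c_1=0$, contrary to Lemma 3.2. The same applies to $\xi_2$. So both vary, and $Y$ lies over a component of $D$. On that component $E_1\not\equiv0$, since otherwise $x_3=0$ and $\ell_3=2$ on $Y$. By Lemma 3.3, $Y$ is a curve.

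Conversely, each irreducible curve described in §3.2 or Lemma 3.3 either has constant $(x_3,\ell_3)$, or lies in an active component and hence equals it. So $\|\gamma\|$ is the total degree of $f_\gamma$ on all these curves.

The function $f_\gamma$ does not depend on the sign of $\mu_3$, so it induces a function on the components of $D$ with $E_1\not\equiv0$. We extend it by a constant to the other components. Over a general point $(\xi_1,\xi_2)$ there are four points of $D$ and two characters. Hence type V contributes $\frac12\deg(f_\gamma|_D)$. ∎

## 4. The total Culler–Shalen seminorm

We compute $\deg(f_\gamma|_D)$ by counting poles on the normalization of $D$. Write $T=\Phi_1=\Phi_2$.

**Lemma 4.1.** *Let $a,b\ge0$ be the pole orders of $x_3^2$ and $\ell_3$ at a point $P$. If $ab=0$, the pole order of $f_\gamma$ at $P$ is $a|m|+2b|n|$. If $ab>0$, then $T(P)=\pm1$ and the pole order is $|am+2T(P)bn|$.*

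*Proof.* On a component with $E_1\equiv0$ we have $a=b=0$ and there is nothing to prove. Otherwise let $u,v$ be the eigenvalues of $\mu_3,\lambda_3$ on a common eigenline. These are algebraic functions on $D$, and we extend the valuation at $P$ to them. With $U=u^2$, we have $a=|\operatorname{ord}U|$, $b=|\operatorname{ord}v|$ and
$$f_\gamma=U^mv^{2n}+U^{-m}v^{-2n}-2.$$
So the pole order is $|m\operatorname{ord}U+2n\operatorname{ord}v|$, which settles the case $ab=0$.

If $ab>0$, then $u$ and $v$ are non-constant. The diagonal case of the proof of Lemma 3.2 then applies with $i=3$. Comparing the two resulting expressions for $\operatorname{tr}\mu_1\mu_3$ gives
$$T=\frac{(U-1)(v-1)}{(U+1)(v+1)}.$$
Thus $T(P)=1$ if $\operatorname{ord}U$ and $\operatorname{ord}v$ have the same sign, and $T(P)=-1$ otherwise. ∎

Below, *contribution* means contribution to $\frac12\deg(f_\gamma|_D)$.

### 4.1. Points with $w_1,w_2\in\mathbb C^*$

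Here $E_1$ and $E_2$ are finite. The function $\kappa_i$ has double zeros where $M_i=1$ and $t_i\neq-1$. It has double poles where $t_i=-1$ and $M_i\ne1$. It has no other zeros or poles in $\mathbb C^*$.

*Poles of $x_3^2$.* By (3.3) these require $\kappa_1=\kappa_2=0$, and then $b=0$. By Lemma 2.1, $\kappa_i$ has $2q_i-o_i$ zeros. At each of them $\Phi_i$ vanishes, doubly at the $2-o_i$ points with $t_i=1$ and simply at the others. In particular every pair of such zeros lies on $D$.

If $t_1=t_2=1$, then $w_1-w_1(P)$ and $w_2-w_2(P)$ vanish to the same order on each branch. So $E_1=(\ell_1-2)-(x_2^2-4)$ vanishes to at least the order of $\kappa_2$, and there is no pole.

Otherwise, say $t_1\ne1$. Then $\Phi_1$ is unramified, so $D$ is smooth at this point with local coordinate $w_2$. Since $E_1=\ell_1-2\ne0$ there, $a=2$. The contribution of these points is $n_0|m|$, where
$$n_0=(2q_1-o_1)(2q_2-o_2)-(2-o_1)(2-o_2).$$

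*Poles of $\ell_3$.* These require $\kappa_1=\kappa_2=\infty$, and then $a=0$. The function $\kappa_i$ has $|p_i|-o_i$ poles. At each of them $\Phi_i$ has a pole, which is double if $M_i=-1$ and simple otherwise.

There are $4\delta$ pairs with $M_1=M_2=-1$. At these the two coordinates again vanish to the same order, and $E_1=(\ell_1+2)-x_2^2$ cancels the pole of $\kappa_1$.

Otherwise, say $M_2\neq-1$. Then $w_1$ is a local coordinate and $E_1=-x_2^2\ne0$, so $b=2$. The contribution is $2n_\infty|n|$, where
$$n_\infty=(|p_1|-o_1)(|p_2|-o_2)-4\delta.$$

### 4.2. Points with exactly one coordinate in $\{0,\infty\}$

Let $w_1\in\{0,\infty\}$, so that $T=-\epsilon_1$. By (2.4), the zeros of $\Phi_2+\epsilon_1$ in $\mathbb C^*$ are among the $|p_2-2\epsilon_1q_2|$ solutions of $M_2t_2^{\epsilon_1}=-1$, all of which are simple. The solutions with $(M_2,t_2)=(1,-1)$ or $(-1,1)$ are cancelled by the denominator. By Lemma 2.1, there remain $a_1-2[4\mid p_2]$ simple zeros, and $\kappa_2\neq0,\infty$ at each of them.

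At the corresponding points of $D$, the local coordinate is $w_1$ or $w_1^{-1}$. By (3.3), $a$ is the pole order $|p_1|$ of $E_1$, and $b$ is the pole order $2q_1$ of $E_2$. By Lemma 4.1, $f_\gamma$ has a pole of order $|p_1m-4q_1n|$. Counting both values of $w_1$, the contribution is
$$(a_1-2[4\mid p_2])\,|p_1m-4q_1n|.$$
The points with $w_2\in\{0,\infty\}$ contribute the same expression with the indices exchanged.

### 4.3. Points with both coordinates in $\{0,\infty\}$

These exist only if $\epsilon_1=\epsilon_2$, and then $T=-\epsilon_1$. The involutions $w_i\mapsto w_i^{-1}$ permute the four corners, so it suffices to study $(0,0)$. Everything is symmetric in the indices, and we assume $|r_1|\ge|r_2|$. We have
$$\Phi_i=-\epsilon_1\frac{(1-w_i^{2q_i})(1-w_i^{|p_i|})}{(1+w_i^{2q_i})(1+w_i^{|p_i|})},$$
so $\Phi_i+\epsilon_1$ vanishes to order $e_i$ at $0$. Hence $D$ has $d=\gcd(e_1,e_2)$ branches at $(0,0)$. On each of them $\operatorname{ord}w_1=e_2/d$ and $\operatorname{ord}w_2=e_1/d$. The pole orders of $\ell_1,x_1^2,\ell_2,x_2^2$, multiplied by $d$, are
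$$|p_1|e_2,\qquad 2q_1e_2,\qquad |p_2|e_1,\qquad 2q_2e_1.$$

Suppose the leading terms of $\ell_1$ and $x_2^2$ do not cancel in $E_1$. Then $d$ times the pole order of $E_1$ is $|p_1|e_2+2q_2e_1-\nu$. From $x_3^2=-E_1/\kappa_2$ and $\ell_3-2=\kappa_1E_1$ we get $da=\alpha>0$ and $db=\beta>0$. So $f_\gamma$ has a pole of order $|\alpha m-2\epsilon_1\beta n|/d$ on this branch.

Cancellation requires $|p_1|e_2=2q_2e_1$, that is,
$$\max(1,|r_1|/2)\,\min(1,|r_2|/2)=1.$$
As $|r_1|\geq|r_2|$, this is equivalent to $r_1r_2=4$. In that case $(e_1,e_2)=(2q_1,|p_2|)=d\,(k,l)$ and $(|p_1|,2q_2)=d'(k,l)$, with $k,l$ coprime and $d'\ge d$. In the variables $z_1=w_1^k$ and $z_2=w_2^l$, the curve $D$ is given by $\phi(z_1)=\phi(z_2)$, where
$$\phi(z)=\frac{(1-z^d)(1-z^{d'})}{(1+z^d)(1+z^{d'})},\qquad\text{and}\qquad E_1=z_1^{d'}+z_1^{-d'}-z_2^{d'}-z_2^{-d'}.$$
The branches correspond bijectively to the $d$-th roots of unity $\zeta=\lim z_1/z_2$. If $\zeta^{d'}\neq1$, there is no cancellation. If $\zeta^{d'}=1$, the curve $z_1=\zeta z_2$ lies in $D$, so it is the branch in question. On it $E_1\equiv0$ and there is no pole. The number of branches of this second kind is $\gcd(d,d')=\gcd(2,p_1,p_2)$.

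In every case the four corners together contribute $a_3|\alpha m-2\epsilon_1\beta n|$.

### 4.4. Proof of Theorem 1

Insert these contributions in Proposition 3.1. The terms involving $[4\mid p_i]$ cancel. The coefficients of $|m|$ and $|n|$ are
$$n_0+4h_1(q_2-1)+4h_2(q_1-1)=a_0,\qquad 2n_\infty+8h_1h_2+8\delta=a_\infty .$$
This is the stated formula. ∎

## 5. Fillings of the Whitehead link exterior

From now on $r_1=p/q$ and $r_2=1$, and we drop the subscript $1$ from $w,\xi,M,t$. The group is generated by $\mu_1$ and $\mu_3$, and $g_2=\mu_2=\lambda_2^{-1}$.

### 5.1. The total seminorm

Let $p\neq0$. In Theorem 1 we have $a_0=2q-2$, $a_\infty=0$ and $a_2=|p-2q|-o$. If $p<0$, then $a_1=2$ and $a_3=0$. If $p>0$, then $a_1=0$ and $\nu=\min(p,4q)$, so that
$$\alpha=p+e_1-\nu,\qquad \beta=2q+2e_1-\nu,\qquad e_1=\min(p,2q).$$
Here $a_3=2$, except that $a_3=0$ for $p/q=4$. This gives the formula and the table of Theorem 2.

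If $p=0$, then $\lambda_1=I$ in every representation. An irreducible representation either has $\mu_2=-I$, which gives a single character, or is described by the argument for type III. So the only non-trivial curve is the line $x_1=\operatorname{tr}\mu_1\mu_3=0$. Its seminorm is $2|m-4n|$, as claimed.

### 5.2. The non-trivial curves

*Proof of Theorem 3.* Since $h_2=0$, $q_2=1$ and $p_2$ is odd, types I, II and IV do not occur. Type III occurs exactly when $4\mid p$. It then gives the line $x_1=\operatorname{tr}\mu_1\mu_3=0$, with seminorm $2|m-4n|$. On residual characters $x_1$, $x_3$ and $\operatorname{tr}[\mu_1,\mu_3]=\ell_2$ take finitely many values, so by (2.1) there are only finitely many such characters.

For type V, note that $c_2\equiv1$, so $x_1=c_1x_2$. By Lemma 3.2, $c_1\neq0$, and hence $\ell_2=x_2=x_1/c_1$. Now (3.3) becomes
$$x_3^2=F(\xi):=\frac{x_1^2-2-x_1/c_1}{\kappa_1}=\frac{(t+1)^2\,(M^2t-1)}{t\,(M-1)(Mt+1)}. \tag{5.1}$$
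The character is determined by $(x_1,x_3,\operatorname{tr}\mu_1\mu_3)=(x_1,x_3,c_1x_3)$, hence by $(\xi,x_3)$. As $p/q\ne4$, we have $F\not\equiv0$. By Lemma 3.3, all but finitely many points of the curve (5.1) occur. So the closure $X_0$ of the type V characters is birational to this curve.

We count the finite points $\xi$ at which $F$ has odd order. The binomials $M^2t-1$, $M-1$ and $Mt+1$ have $|p-4q|$, $2q$ and $|p-2q|$ zeros in $\mathbb C^*$, all simple. By Lemma 2.1, these zeros coincide only as follows.

- At each of $w=\pm1$ exactly two of the binomials vanish, and $F$ is finite and non-zero.
- If $4\mid p$, the first and third binomials vanish at $w=\pm\sqrt{-1}$, and $F$ has order zero there.

The map $w\mapsto\xi$ is two-to-one and unramified away from $w=\pm1$. So the required number is
$$b=\tfrac12\big(|p-4q|+2q+|p-2q|-4-4[4\mid p]\big)=\max(|p-3q|,q)+q-2-2[4\mid p].$$
This is positive for all hyperbolic slopes. Hence $X_0$ is irreducible, of genus $\lfloor(b-1)/2\rfloor$.

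By Thurston's theorem, a discrete faithful character lies on a one-dimensional component. That component is not the line, on which $\mu_1$ has finite order. So it is $X_0$. ∎

### 5.3. The minimal seminorm

It remains to show that $\|\mu_3\|$ is the least non-zero value. For $p/q\in\{0,1,2,3,4\}$, the seminorm is a multiple of $|m-kn|$ for an integer $k$, and the claim is clear.

Let $W_{p/q}$ be hyperbolic. Filling along $\mu_3$ gives a manifold with cyclic fundamental group, and $\mu_3$ is not a boundary slope [I, §2.2]. By [CGLS, Corollary 1.1.4], such a class minimizes the norm of the canonical curve among non-zero integral classes. By Theorem 3, this proves the claim unless $4\mid p$ and $\gamma$ is a multiple of $\mu_3^4\lambda_3$.

For $4\mid p$, the difference $\|\mu_3^4\lambda_3\|-\|\mu_3\|$ equals
$$12q-5p-6,\qquad 3p-4q-6,\qquad 5p-12q-6$$
in the ranges $p\le2q-2$, $\ 2q+2\le p<4q$ and $p>4q$ respectively. Each of these is positive. Theorem 2 follows. ∎

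## 6. P-reps and trace fields

In this section we prove Theorem 4. Put $k=p-2q$, which is coprime to $q$, and let
$$K(w)=w^k+w^{-k}-w^{2q}-w^{-2q}+4.$$
Expanding (5.1) gives
$$F-4=\frac{M(t-1)\,K}{(M-1)(Mt+1)}. \tag{6.1}$$

### 6.1. The roots of $K$

We use Mills's correction [Mi] of a theorem of Ljunggren [L].

**Theorem (Ljunggren–Mills).** *Let $G=z^a\pm z^b\pm z^c\pm1$ with $a>b>c>0$. After all cyclotomic factors are removed, $G$ is $1$ or irreducible over $\mathbb Q$, unless for some $r\geq1$ it is one of*
$$z^{8r}+z^{7r}+z^r-1,\quad z^{8r}-z^{7r}-z^r-1,\quad z^{8r}+z^{4r}+z^{2r}-1,\quad z^{8r}-z^{6r}-z^{4r}-1.$$

**Proposition 6.1.** *Let $p/q\notin\{0,2,4\}$. If $p$ is odd, the only root of $K$ on the unit circle is a double root at $-1$. If $p$ is even, there is none. The other $2H-2o$ roots are simple, and the corresponding $H-o$ numbers $w+w^{-1}$ form a single Galois orbit over $\mathbb Q$.*

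*Proof.* We have $K(e^{\sqrt{-1}\,\theta})=2\cos k\theta-2\cos2q\theta+4$. This vanishes only when $M=1$ and $Mt=-1$, that is, when $w=-1$ and $p$ is odd. The second derivative in $\theta$ is then $2k^2+8q^2$, so the root is double. Since $K$ has $2H$ non-zero roots, $2H-2o$ of them lie off the circle.

Now observe that
$$K(\omega^2)=Q(\omega)\,Q(\omega^{-1}),\qquad Q(\omega)=\omega^k+\omega^{-k}+\omega^{2q}-\omega^{-2q}.$$
Because $0\ne|k|\neq2q$, the polynomial $\omega^HQ$ is a monic quadrinomial with exponents symmetric about $H$. Its roots on the unit circle satisfy $\omega^2=-1$. So its non-cyclotomic part $Q_0$ accounts for exactly the roots off the circle.

Comparing exponents and signs, the only exception in the Ljunggren–Mills theorem that can occur is the first, with $2q=4r$ and $|k|=3r$. Coprimality then forces $r=1$. Hence either $Q_0$ is irreducible, or $p/q\in\{1/2,7/2\}$ and
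$$Q_0=(\omega^3+\omega^2-1)(\omega^3-\omega+1).$$
In the latter case the two cubics are irreducible, and $\omega\mapsto-\omega^{-1}$ exchanges their roots. In both cases $Q_0$ has simple roots, and the numbers $\omega^2+\omega^{-2}$ with $Q_0(\omega)=0$ form one Galois orbit.

Every root of $K$ off the circle is $\omega^{\pm2}$ for a root $\omega$ of $Q_0$. A common root of $Q(\omega)$ and $Q(\omega^{-1})$ satisfies $\omega^{4q}=1$. So the roots of $K$ off the circle are simple. ∎

### 6.2. Proof of Theorem 4

(1) Fix $s\neq0$ and write $s^2+s^{-2}-4=\eta+\eta^{-1}$. If $w^q=s$, then $K(w)=w^{-k}(w^k-\eta)(w^k-\eta^{-1})$. As $w$ runs over the $q$-th roots of $s$, the power $w^k$ runs over the $q$-th roots of $s^k$. Therefore
$$\prod_{w^q=s}K(w)=(-1)^{q+1}\big(s^k+s^{-k}-\eta^q-\eta^{-q}\big)=(-1)^{q+1}\operatorname{res}_{p,q}(s).$$
For $p/q\in\{0,4\}$ this is a non-zero constant. For $p/q=2$ it is $6-s^2-s^{-2}$, whose roots are simple.

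In the other cases, let $s\ne\pm1$ be a root, and choose $w$ with $w^q=s$ and $K(w)=0$. By Proposition 6.1, $w$ is a simple root and $|w|\ne1$. Suppose also $K(\zeta w)=0$, where $\zeta^q=1$ and $\zeta\ne1$. Subtracting the two equations gives
$$(1-\zeta^k)(w^k-\zeta^{-k}w^{-k})=0.$$
This is impossible, since $\zeta^k\ne1$ and $|w^k|\ne1$. So exactly one factor of the product vanishes, and $s$ is a simple root.

(2) Lift the holonomy to $\mathrm{SL}_2(\mathbb C)$. The group is torsion-free and non-abelian, so $g_1$ and $\mu_2$ have infinite order and the representation has type V. Since $\mu_3$ is parabolic, $F(\xi)=4$.

If $g_1$ were parabolic, Lemma 3.2 would give $w=-1$ and $p$ odd. At that point the numerator and the denominator of (6.1) both have exactly a double zero, so $F\neq4$. Hence $g_1$ is loxodromic. Thus $|w|\ne1$, and (6.1) gives $K(w)=0$.

The trace field contains $\xi$. It is generated by $x_1$, $x_3=\pm2$ and $c_1x_3$, which all lie in $\mathbb Q(\xi)$. So it equals $\mathbb Q(\xi)$, which has degree $H-o$ by Proposition 6.1.

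The invariant trace field contains the square of every trace and the trace of every commutator. In particular it contains $\xi^2$ and $\ell_1=w^p+w^{-p}\neq0$. If $p$ is odd, $\ell_1$ is an odd integer polynomial in $\xi$, so the field contains $\xi$.

Let $p$ be even. For a non-elementary group generated by two elements $U,V$ of non-zero trace, the invariant trace field is $\mathbb Q(\operatorname{tr}^2U,\operatorname{tr}^2V,\operatorname{tr}U\operatorname{tr}V\operatorname{tr}UV)$ [MR, §3.5]. Here this is $\mathbb Q(x_1^2,x_1c_1)$. Both generators are rational functions of $w^2$ invariant under inversion, so the field is $\mathbb Q(\xi^2)$. Since $K$ is even, the $H$ conjugates of $\xi$ come in pairs of opposite sign. So the degree is $H/2$. ∎

**Remark 6.2.** Let $p<0$ be odd. Filaseta and Garoufalidis [FG, Theorem 1.1] prove that
$$(z(z+1))^{|p|}z^{4q}-(z-1)^{|p|}$$
is $z^2+1$ times an irreducible polynomial when $q$ is large. This holds for every $q\geq1$ coprime to $p$.

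Indeed, with $z=\omega^{|p|}$, the equation $Q(\omega)=0$ reads $\omega^{|p|+4q}(z+1)=z-1$. So $z$ is a root of their polynomial. Moreover $\omega\in\mathbb Q(z)$, because $|p|$ and $|p|+4q$ are coprime. The roots $\omega=\pm\sqrt{-1}$ account for the factor $z^2+1$. The polynomial $Q_0$ is irreducible of degree $2|p|+4q-2$, which is the degree of the quotient. So the quotient is irreducible.
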